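\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}{Example}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\cO}{\mathcal O}

\title{The global accuracy of conservative bound-preserving limiters for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that four standard conservative bound-preserving limiters, all regarded as high order accurate, can lower the order of convergence of a stable scheme for linear convection with analytic data. The cause is that they displace the center of mass. A limiter that shares each correction equally among the nearest neighbors does not have this defect. For central and compact finite difference schemes of order $p$ with this limiter, we prove the optimal $\cO(h^p)$ error estimate in $L^2$ for smooth solutions of multi-dimensional nonlinear problems, with no assumption on how the solution touches the bounds.
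\end{abstract}

\section{Introduction}

\subsection{The accuracy of a bound-preserving scheme}
Let $u$ be a smooth periodic solution of the scalar conservation law
\begin{equation}\label{pde}
u_t+\sum_{i=1}^d f_i(u)_{x_i}=0,\qquad u(x,0)=u_0(x)\in[m,M].
\end{equation}
Then $u$ stays in $[m,M]$. A numerical solution is usually kept in this range by combining a scheme of order $p$ with a conservative limiter. The limiter is called high order accurate if it changes an $\cO(h^p)$ approximation of $u$ by $\cO(h^p)$, where $h$ is the mesh size.

This property concerns one application of the limiter. A computation up to a fixed time contains $\cO(1/h)$ applications, and each may amplify the error left by the previous ones. So the property gives no rate of convergence. In this paper we ask whether the limited scheme actually converges with order $p$.

\subsection{Popular conservative limiters}
Four limiters for fixed bounds are considered here; see \cite{WZS} for a survey.
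\begin{itemize}
\item The scaling limiter of Zhang and Shu \cite{ZS}, based on \cite{LO}, contracts a polynomial toward its cell average.
\item The parametrized flux limiter \cite{Xu,XQX}, related to that of Zalesak \cite{Za}, moves the high order flux toward a monotone flux.
\item The sweeping limiter \cite{LCS} passes each violation on to the next grid point.
\item The three-point limiter of Li, Xie and Zhang \cite{LXZ} uses a weak monotonicity of compact schemes to repair a violation from its two neighbors.
\end{itemize}
The accuracy of one application is proved, in various settings, in \cite{ZS,XQX,YXQX,LXZ}. Limiting the inner stages of a Runge--Kutta method is known to reduce the order \cite{ZS,LXZ}. The accepted remedies are to use a strong stability preserving (SSP) multistep method or to limit only at the end of a step.

Much less is known about the accumulated error. Estimates for parabolic problems are available when the limiter is an $L^2$ projection with a constraint on the total mass \cite{CS,TC,LLL}. Such a projection restores the mass by a correction over the whole domain. Local redistribution of mass goes back to the repair method of \cite{KSW}; see \cite{DL} for a convergence analysis for one-dimensional linear transport and \cite{Gu} for recent developments. We know of no published proof or disproof of convergence with the design order for the four limiters above, used with those remedies, when $u$ attains a bound.

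\subsection{The first moment of a limiter}
The main idea can be seen from a single undershoot $w_j=-\delta<0=m$. Let $\one_j$ be the grid function equal to one at $j$ and zero elsewhere. A conservative three-point repair has the form
\begin{equation}\label{repair}
v=w+\delta\big(\one_j-\theta\,\one_{j+1}-(1-\theta)\one_{j-1}\big).
\end{equation}
It preserves the first moment $\sum_i x_iw_i$ only if $\theta=\frac12$.

If $\theta\neq\frac12$, the correction contains a dipole. A dispersive scheme carries this dipole at a speed slightly different from that of the minimum of $u$. For one sign of $\theta-\frac12$, its negative half drifts onto the minimum and causes a deeper undershoot, which is repaired in turn. We will show that even a bias of size about $h^{1/(p+1)}$ makes this feedback unstable.

If $\theta=\frac12$, the correction is a multiple of the discrete Laplacian of $\one_j$. Then \eqref{repair} is an orthogonal projection in the discrete $H^{-1}$ norm, and it cannot increase the distance to any admissible grid function with the same mass.

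\subsection{Contributions and organization of the paper}
The first result is that none of the four limiters preserves the order of convergence in general, even with the remedies above. For linear convection with trigonometric polynomial data, we prove the following lower bounds for the error in the maximum norm, up to logarithmic factors.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Limiter & Even order $p\ge4$ & $p=4$ & Result\\
\hline
three-point limiter \cite{LXZ} & $h^{4-1/(p+1)}$ & $h^{19/5}$ & Theorem \ref{thm-three}, Corollary \ref{cor-2d}\\
flux limiter \cite{Xu,XQX} & $h^2$ & $h^2$ & Theorem \ref{thm-flux}\\
sweeping limiter \cite{LCS} & $h^{2-2/(p+1)}$ & $h^{8/5}$ & Theorem \ref{thm-sweep}\\
scaling limiter \cite{ZS} & & $h^2$ & Theorem \ref{thm-scale}\\
\hline
\end{tabular}
\end{center}
Without a limiter, the error in each example is $\cO(h^p)$.

The second result, Theorem \ref{thm-main}, is that equal weights remove the defect. The resulting scheme is explicit, conservative and exactly bound-preserving, and needs only the CFL condition for linear stability. Its $L^2$ error is $\cO(h^p)$ for every smooth solution of \eqref{pde} in dimension $d\le2p-2$. It differs from the unlimited scheme by $o(h^p)$, so the limiter does not even change the leading term of the error.

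Section \ref{sec-instab} analyzes the instability, and Section \ref{sec-limiters} applies the analysis to the four limiters. The balanced limiter is described in Section \ref{sec-balanced} and its error estimate is proved in Section \ref{sec-error}. Section \ref{sec-remark} contains concluding remarks. Throughout, $c$ and $C$ denote positive constants independent of $h$, and $h$ is sufficiently small.

\section{An instability at smooth extrema}\label{sec-instab}

\subsection{One-dimensional linear schemes}
Consider $u_t+u_x=0$ on $[-\pi,\pi)$ with periodic boundary conditions, up to a fixed time $0<T\le1$. Let $x_j=jh$, $h=2\pi/N$ and $n_T=\lfloor T/\Delta t\rfloor$. We fix a rational CFL number $\lambda=\Delta t/h=r/q$, in lowest terms. The initial data are
\begin{equation}\label{data}
\phi_a(x)=\tfrac1{32}\,\omega(x)\big(a^2+a\sin x+\omega(x)\big),\qquad \omega(x)=2-2\cos x,\qquad |a|\le1 .
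\end{equation}
Since $\sin^2x\le\omega$, we have
\begin{equation}\label{data-bounds}
\phi_a\ge\tfrac1{64}\,\omega(a^2+\omega),\qquad \phi_a(x)\le\tfrac14\ \text{ for }|x|\le\tfrac\pi2,\qquad \phi_a(\pi)\ge\tfrac12 .
\end{equation}
Constants will not depend on $a$. The exact solution is $u^n_j=\phi_a(\nu h)$, where the \emph{offset} $\nu=j-\lambda n$ is reduced modulo $N$ to $|\nu|\le N/2$. Its zero lies on the grid at the \emph{contact points} $(n,j)=(qk,rk)$, $k\ge0$. At all other points $|\nu|\ge1/q$.

In this section and in Theorem \ref{thm-three} we also allow a solution at rest. This means $\lambda=r=0$ and $q=1$, with $\Delta t/h$ any fixed positive number. It will occur for plane waves in two dimensions.

Given limited values $v^{n-1},\dots,v^{n-s}$, the unlimited update is
\begin{equation}\label{linear}
w^n=\sum_{k=1}^sA_kv^{n-k}.
\end{equation}
Here $A_k$ is a real convolution operator, $A_ke^{\ii j\xi}=A_k(\xi)e^{\ii j\xi}$, with an analytic $2\pi$-periodic symbol independent of $h$. We assume the following about the roots of $\zeta^s=\sum_kA_k(\xi)\zeta^{s-k}$ for $\xi\in(-\pi,\pi]$.
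\begin{itemize}
\item[(H1)] All roots lie in the open unit disk, except for one simple root of modulus one at $\xi=0$ and possibly one at $\xi=\pi$. The branches through them are denoted by $\zeta_0(\xi)$ and $\zeta_\pi(\xi)$.
\item[(H2)] $\zeta_0(\xi)=\exp\big(-\ii\lambda\xi+\ii\gamma\xi^{p+1}+\cO(\xi^{p+2})\big)$, where $p\ge4$ is even and $\gamma>0$.
\item[(H3)] If $\zeta_\pi$ occurs, then $e^{\ii\lambda\xi}\zeta_\pi(\xi)$ has a nonzero derivative at $\xi=\pi$.
\end{itemize}
Thus the scheme is stable, has order $p$ and a lagging phase error, and its saw-tooth mode does not travel with the solution.

\begin{ex}\label{ex-rk}
The fourth order compact approximation of $h\partial_x$ has the symbol $\ii\kappa(\xi)$, where
\[
\kappa(\xi)=\frac{3\sin\xi}{2+\cos\xi}=\xi-\frac{\xi^5}{180}+\cO(\xi^7),\qquad \max|\kappa|=\sqrt3,\qquad\kappa'(\pi)=-3 .
\]
The stability polynomial of the classical Runge--Kutta method satisfies $|R(\ii y)|^2=1-y^6/72+y^8/576$. So their combination satisfies (H1)--(H3) for $0<\lambda<\sqrt{8/3}$, with $p=4$ and $\gamma=\lambda/180+\lambda^5/120$.
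\end{ex}

\begin{ex}\label{ex-ms}
The fourth order SSP multistep method used in \cite{LXZ} is $v^n=\sum_{k=1}^6\big(\alpha_kv^{n-k}+\Delta t\,\beta_kF(v^{n-k})\big)$. Its nonzero coefficients are, to six decimals \cite{GKS},
\begin{gather*}
(\alpha_1,\alpha_4,\alpha_5,\alpha_6)=(0.342461,\ 0.191798,\ 0.093562,\ 0.372179),\\
(\beta_1,\beta_4,\beta_5)=(2.078553,\ 1.164112,\ 0.567872).
\end{gather*}
Let $\Delta tF(v)=zv$. At $z=0$ the only root with $|\zeta|\ge1$ is the simple root $1$, because $\alpha_k\ge0$, $\alpha_1>0$ and $\sum\alpha_k=1$. Inverting $z=(1-\sum\alpha_k\zeta^{-k})/\sum\beta_k\zeta^{-k}$ gives
\[
\ln\zeta=z-c_5z^5+c_6z^6+\cO(z^7),\qquad c_5\approx0.236,\quad c_6\approx0.062 .
\]
Hence all roots satisfy $|\zeta|<1$ for small $z\ne0$ with $\operatorname{Re}z\le0$. With the compact operator, $z=-\ii\lambda\kappa(\xi)$, and (H1)--(H3) hold for all small $\lambda>0$, with $p=4$ and $\gamma=\lambda/180+c_5\lambda^5$.
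\end{ex}

\begin{ex}\label{ex-fv}
The fifth order upwind finite volume scheme has $z=-\ii\lambda\xi+\cO(\xi^6)$ and $\operatorname{Re}z=-\frac{2}{15}\lambda(1-\cos\xi)^3$. With the multistep method of Example \ref{ex-ms}, it satisfies (H1)--(H3) for all small $\lambda>0$, with $p=4$ and $\gamma=c_5\lambda^5$.
\end{ex}

\subsection{The influence of a correction on later contact points}
Define the Green's function by $G^n=0$ for $n<0$, $G^0=\one_0$, and $G^n=\sum_kA_kG^{n-k}$ for $n\ge1$. For a large constant $K$, depending only on the scheme and $T$, put
\[
\sigma=Kh|\ln h|,\qquad L=\sigma^{-\frac1{p+1}},\qquad \varrho=\Big(\frac{h^p}{|\ln h|}\Big)^{\frac1{p+1}}=K^{\frac1{p+1}}Lh .
\]
The discounted influence of a unit mass at $(n,j)$ on the later contact points is
\[
\psi^n_j=\sum_{k:\ qk\ge n}e^{-\sigma k}\,G^{qk-n}_{rk-j}.
\]

\begin{lem}\label{lem-green}
There are $c_0,C_0>0$ such that, for all $n\ge0$,
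\begin{itemize}
\item[(1)] $|\psi^n_{j+1}-2\psi^n_j+\psi^n_{j-1}|\le C_0e^{-\sigma n/q}L^{p-2}$ for all $j$;
\item[(2)] $\psi^n_{j+1}-\psi^n_j\ge c_0e^{-\sigma n/q}L^{p-1}$ if $|\nu|\le c_0L$;
\item[(3)] $|\psi^n_j|\le h^{p+4}$ if $|\nu|h\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
Write $G^n_j=N^{-1}\sum_\xi\hat G^n(\xi)e^{\ii j\xi}$, with $\xi\in h\mathbb Z\cap(-\pi,\pi]$. By (H1) there is $\vartheta<1$ such that
\[
\hat G^n(\xi)=b(\xi)\zeta_0(\xi)^n+\cO(\vartheta^n)\qquad\text{near }\xi=0,
\]
with $b$ smooth. The analogous formula holds near $\pm\pi$ if $\zeta_\pi$ occurs, and $\hat G^n=\cO(\vartheta^n)$ elsewhere. In particular $|G^n_j|\le C$. The function $1-\sum_kA_k(0)\zeta^{-k}$ has a simple zero at $\zeta=1$ and is positive for $\zeta>1$. Therefore $b(0)=1/\sum_kkA_k(0)>0$.

Let $k_0=\lceil n/q\rceil$ and $l_0=qk_0-n\in[0,q)$. Then
\[
\psi^n_j=\frac{e^{-\sigma k_0}}N\sum_\xi e^{-\ii\nu\xi}\rho(\xi),\qquad
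\rho(\xi)=e^{\ii\lambda l_0\xi}\sum_{l\ge0}e^{-\sigma l+\ii rl\xi}\,\hat G^{ql+l_0}(\xi).
\]
Summing the geometric series produces the denominators $1-e^{-\sigma+\ii r\xi}\zeta^q$, with $\zeta=\zeta_0$ or $\zeta_\pi$. Since $|\zeta|\le1$, assumptions (H2) and (H3) give
\begin{equation}\label{rho}
|\rho(\xi)|\le\frac C{\sigma+|\xi|^{p+1}}+\frac C{\sigma+\pi-|\xi|},\qquad
\sigma\rho(y/L)\to\frac{b(0)}{1-\ii q\gamma y^{p+1}}\quad(h\to0),
\end{equation}
locally uniformly in $y\in\mathbb R$. As $N\sigma\ge1$, the average over $\xi$ of the second term in this bound is $\cO(\ln L)$. In the variable $y=L\xi$ the mesh size is $Lh\to0$. Hence
\[
\frac1N\sum_\xi\xi^2|\rho(\xi)|\le CL^{p-2}\int_{\mathbb R}\frac{y^2\,dy}{1+|y|^{p+1}}+C\ln L\le CL^{p-2},
\]
which proves (1).

In the sum $N^{-1}\sum_\xi e^{-\ii\nu\xi}(e^{-\ii\xi}-1)\rho(\xi)$, the terms with $|y|>Y$ contribute at most $CY^{1-p}L^{p-1}+C\ln L$. The other terms form a Riemann sum. So, uniformly for $|\nu|\le1$,
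\[
e^{\sigma k_0}L^{1-p}(\psi^n_{j+1}-\psi^n_j)\to\frac{b(0)}{2\pi}\int_{\mathbb R}\frac{-\ii y\,dy}{1-\ii q\gamma y^{p+1}}
=\frac{b(0)}{2\pi}\int_{\mathbb R}\frac{q\gamma y^{p+2}\,dy}{1+q^2\gamma^2y^{2p+2}}>0 .
\]
By (1), a positive lower bound persists for $|\nu|\le c_0L$ if $c_0$ is small. This proves (2).

The coefficients of $A_k$ decay exponentially. By induction $\sum_i|G^l_i|e^{c|i|}\le C^l$, where $|i|$ is the distance to $0$ modulo $N$. If $|\nu|h\ge1$ and $c'$ is small, the terms of $\psi^n_j$ with $qk-n\le c'/h$ are therefore exponentially small in $1/h$. The remaining terms sum to at most $C\sigma^{-1}h^{c'K/q}$. This proves (3) for large $K$.
\end{proof}

\subsection{A necessary condition for preserving the bound}

\begin{thm}\label{thm-key}
Let $a=a(h)\in(0,1]$ satisfy $\sigma/a\to0$. Suppose that
\[
z^n=\sum_kA_kz^{n-k}+g^n+\tilde g^n,\qquad n\ge s,
\]
where $g^n$ and $\tilde g^n$ are uniformly bounded and vanish for $n>n_T+s$, and $\tilde g^n_j=0$ if $|\nu|h<1$. For $n<s$, let $z^n$ be a trigonometric polynomial of degree two whose coefficients differ from those of $u^n$ by $\cO(h^{p+1})$. Then
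\begin{equation}\label{key}
\sum_{k:\ s\le qk\le n_T}e^{-\sigma k}z^{qk}_{rk}\ <\ \sum_{n\ge s}\sum_j\psi^n_jg^n_j .
\end{equation}
\end{thm}

\begin{proof}
Let $\bar z$ be the solution with the same starting values and no forcing. Duhamel's formula gives $|z^n_j|\le Ch^{-2}$ and
\begin{equation}\label{duhamel}
\sum_{k\ge0}e^{-\sigma k}z^{qk}_{rk}=\sum_{k\ge0}e^{-\sigma k}\bar z^{qk}_{rk}+\sum_{n\ge s}\sum_j\psi^n_j(g^n_j+\tilde g^n_j).
\end{equation}
On the left, the terms with $qk<s$ are $\cO(h^{p+1})$. Those with $qk>n_T$ sum to at most $Ch^{-2}\sigma^{-1}h^{cK}$, which is $\cO(h^{p+1})$ for large $K$. By Lemma \ref{lem-green}(3), $\tilde g$ contributes $\cO(h^{p+2})$.

Let $\hat\phi_l$, $|l|\le2$, be the Fourier coefficients of $\phi_a$. By (H1) and (H2),
\[
\bar z^n_j=\sum_l\hat\phi_l\,\zeta_0(lh)^ne^{\ii ljh}+\cO(h^{p+1})
\]
uniformly in $n$. We have $\phi_a(0)=0$, and the odd part of $\phi_a$ is $\frac a{32}(2\sin x-\sin2x)$. Using (H2) and $|e^Z-1-Z|\le|Z|^2/2$ for $\operatorname{Re}Z\le0$, we obtain
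\[
\bar z^{qk}_{rk}=-\tfrac1{32}(2^{p+1}-2)\,a\gamma qk\,h^{p+1}+\cO\big(h^{p+1}(1+kh+k^2h^{p+1})\big).
\]
So the first sum on the right of \eqref{duhamel} is at most $-h^{p+1}\sigma^{-1}(ca/\sigma-C)$. This negative term dominates all the $\cO(h^{p+1})$ terms above.
\end{proof}

\begin{cor}\label{cor-bias}
Let $C_1=C_0/(4c_0)$. In Theorem \ref{thm-key}, it is impossible that $z^n\ge0$ for all $n\le n_T$ while $g$ consists only of corrections \eqref{repair} at contact points with $\theta\ge\frac12+C_1/L$. The weight $\theta$ may vary from one contact point to another.
\end{cor}

\begin{proof}
By Lemma \ref{lem-green}, each such correction contributes
\[
-\delta\Big[\tfrac12(\psi^n_{j+1}-2\psi^n_j+\psi^n_{j-1})+(\theta-\tfrac12)(\psi^n_{j+1}-\psi^n_{j-1})\Big]\le0
\]
to the right side of \eqref{key}, whereas the left side is nonnegative.
\end{proof}

\section{Order reduction for popular limiters}\label{sec-limiters}
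In this section the scheme satisfies (H1)--(H3), the starting values are exact, $m=0$, and $M$ is any number with $M\ge\max\phi_a$. Let $v^n$ be the limited solution and
\[
E=\max_{n\le n_T}\|v^n-u^n\|_\infty .
\]
Consistency gives
\begin{equation}\label{pre}
\|w^n-u^n\|_\infty\le C(E+h^{p+1}).
\end{equation}
Each proof assumes that $E$ is small, determines what the limiter then does near the zero of $u$, and contradicts \eqref{key}. For point value schemes we take $z^n=v^n$ up to $n_T$ and continue without forcing. Whatever the limiter does at the upper bound is placed in $\tilde g$.

\subsection{Three-point limiters}
Suppose $E+h^{p+1}\le\varepsilon a^2h^2$ with $\varepsilon$ small. By \eqref{data-bounds} and \eqref{pre}, $w^n$ can be negative only at a contact point, and both neighbors then exceed the deficit. Also, $w^n$ has no overshoot in $|\nu|h\le\pi/2$. We say that a bound-preserving limiter \emph{follows the three-point rule} if, in this situation, its only action in $|\nu|h<1$ is to remove that undershoot by \eqref{repair}. The limiter of \cite[Section 2.2]{LXZ} follows this rule with
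\begin{equation}\label{lxz}
\theta=\frac{w_{j+1}}{w_{j-1}+w_{j+1}}.
\end{equation}

\begin{thm}\label{thm-three}
Let the limiter follow the three-point rule.
\begin{itemize}
\item[(1)] If $\theta>\frac12$ is fixed and $a=1$, then $E\ge ch^2$.
\item[(2)] If $\theta$ is given by \eqref{lxz}, there is $c_*>0$ such that for all $a\in[c_*\varrho,2c_*\varrho]$,
\[
E\ge ch^3\varrho=c\,h^{4-\frac1{p+1}}|\ln h|^{-\frac1{p+1}} .
\]
\end{itemize}
\end{thm}

\begin{proof}
In case (1), $E\le\varepsilon h^2$ contradicts Corollary \ref{cor-bias}, since $L\to\infty$.

In case (2), suppose $E\le\varepsilon ah^3$. Since $h/a\to0$ and $h^{p+1}=o(ah^3)$, the three-point rule applies. At a contact point, \eqref{data} and \eqref{pre} give, for small $\varepsilon$,
\[
w_{j+1}-w_{j-1}\ge\frac{ah^3}{32},\qquad w_{j+1}+w_{j-1}\le\frac{a^2h^2}8 .
\]
Thus $\theta-\frac12\ge h/(8a)$. This is at least $C_1/L$ if $c_*=K^{-1/(p+1)}/(16C_1)$. As $\sigma/a\to0$, Corollary \ref{cor-bias} gives a contradiction.
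\end{proof}

By reflection, a fixed weight $\theta<\frac12$ fails for $u_t-u_x=0$. So $\frac12$ is the only fixed weight that can preserve the order for both signs of the velocity.

The data in (2) depend on $h$, but they are bounded in every $C^k$ norm. In two dimensions we can remove either this dependence or the restriction to rational CFL numbers.

\begin{cor}\label{cor-2d}
Consider the two-dimensional bound-preserving compact scheme of \cite[Section 3.1]{LXZ}, with $\Delta x=\Delta y=h$, the multistep method of Example \ref{ex-ms}, a fixed sufficiently small ratio $\tau=\Delta t/h$, and $[m,M]=[\min u_0,\max u_0]$. Its maximum error up to time $T$ is at least $ch^{19/5}|\ln h|^{-1/5}$ in each of the following cases:
\begin{itemize}
\item[(1)] $u_t+u_y=0$ with the fixed data $u_0(x,y)=\phi_{\sin x}(y)$, and $\tau$ is rational;
\item[(2)] $u_t+u_x+2u_y=0$ with $u_0(x,y)=\phi_a(2x-y)$, $a=c_*\varrho$, and $\tau$ is rational or irrational.
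\end{itemize}
\end{cor}

\begin{proof}
Let $W_y$ be the average $\frac16(1,4,1)$ in $y$. The scheme first limits $W_yw$ along rows. It then inverts $W_y$ and limits along columns.

In case (1) the columns evolve independently, and $W_yw\in[m,M]$ by the one-dimensional weak monotonicity \cite[Theorem 2.1]{LXZ}. So the first pass is idle, and each column is computed by the one-dimensional scheme. Since $h/\varrho\to0$, some column has $\sin x\in[c_*\varrho,2c_*\varrho]$, and Theorem \ref{thm-three} applies to it.

In case (2), the linear scheme preserves functions of the single index $j=2j_1-j_2$, where $(j_1,j_2)$ are the grid indices. On them it is the multistep method with
\[
z=-\ii\tau\big(\kappa(2\xi)-2\kappa(\xi)\big)=\frac{6\ii\tau\sin\xi\,(1-\cos\xi)^2}{(1+2\cos^2\xi)(2+\cos\xi)} .
\]
This satisfies (H1)--(H3) with $\lambda=0$, $p=4$ and $\gamma=\tau/6$. Suppose the error is at most $\varepsilon ah^3$. For small $a$ the maximum of $\phi_a$ is unique and nondegenerate, so $W_yu$ has distance at least $ca^2h^2$ from both bounds. The first pass is again idle. The second pass is the one-dimensional limiter in the index $j$, and Theorem \ref{thm-three} gives a contradiction.
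\end{proof}

\subsection{The flux limiter}
Let $s=1$ and $0<\lambda<1$. Write the update as $w_j=v_j-\lambda(H_{j+1/2}-H_{j-1/2})$, where $H_{j+1/2}$ is obtained from $v$ by the convolution with symbol $(1-A_1(\xi))/(\lambda(1-e^{-\ii\xi}))$. The upwind update, the antidiffusive flux and the antidiffusive outflow are
\[
\check v_j=v_j-\lambda(v_j-v_{j-1}),\qquad F_{j+1/2}=H_{j+1/2}-v_j,\qquad \Omega_j=(F_{j+1/2})_++(-F_{j-1/2})_+ .
\]
For the lower bound, the limiter of \cite{Xu,XQX} multiplies the antidiffusive fluxes leaving $j$ by $\min\{1,\check v_j/(\lambda\Omega_j)\}$. The upper bound is treated symmetrically, and the smaller factor is used on each flux.

\begin{thm}\label{thm-flux}
For the flux limiter with a rational $\lambda\in(\frac12,1)$ and $a=1$, we have $E\ge ch^2$.
\end{thm}

\begin{proof}
Suppose $E\le\varepsilon h^2$. Then $F=\cO(h)$, so the upper bound imposes no restriction in $|\nu|h\le\pi/2$. We measure values in units of $h^2/32$, and let $\nu$ be the offset at the new time. Then $\check v_j\ge c\nu^2-C$ and $\Omega_j\le C(1+|\nu|)$. So the lower bound imposes no restriction once $|\nu|$ exceeds a constant.

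For bounded $\nu$, the old value at $j$ is $(\nu+\lambda)^2+\cO(\varepsilon+h)$. By (H2), the symbol of $H$ is $e^{\ii(1-\lambda)\xi/2}\big(1+\frac{1-\lambda^2}{24}\xi^2\big)+\cO(\xi^3)$. Hence, up to $\cO(\varepsilon+h)$, we have $H_{j+1/2}=(\nu+\frac{1+\lambda}2)^2-\frac{1-\lambda^2}{12}$ and
\[
\check v_j=\nu^2+\lambda(1-\lambda),\qquad F_{j+1/2}=(1-\lambda)(\nu+\theta_*),\qquad F_{j-1/2}=(1-\lambda)(\nu+\theta_*-1),
\]
where $\theta_*=(1+4\lambda)/6\in(\frac12,\frac56)$. With the same accuracy,
\[
\check v_j-\lambda\Omega_j=\nu^2-\lambda(1-\lambda)\operatorname{dist}\big(\nu,[-\theta_*,1-\theta_*]\big)\ge\nu^2-\tfrac14\big(|\nu|-\tfrac16\big)_+\ge\tfrac58\nu^2 .
\]
For small $\varepsilon$, the lower bound is therefore active only at contact points. There both fluxes are outgoing and are reduced by the same factor. This is the correction \eqref{repair} with
\[
\theta=\frac{F_{j+1/2}}{F_{j+1/2}-F_{j-1/2}}=\theta_*+\cO(\varepsilon+h),
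\]
which contradicts Corollary \ref{cor-bias}.
\end{proof}

\subsection{The sweeping limiter}
The limiter of \cite{LCS} visits the points of $[-\pi,\pi)$ from left to right. It sets a value that is out of range to the nearest bound and adds the difference to the next value. A backward sweep disposes of any violation left at the last point.

\begin{thm}\label{thm-sweep}
For the sweeping limiter with a rational $\lambda>0$ and $a=1$, we have $E\ge c\varrho^2$.
\end{thm}

\begin{proof}
Suppose $E\le\varepsilon\varrho^2$. By \eqref{pre}, the undershoots of $w^n$ have size $\cO(\varrho^2)$ and lie within distance $\cO(\varrho)$ of the zero of $u$. Their sum is $\cO(\varrho^3/h)=o(1)$. So deficits are absorbed within distance $o(1)$ of the zero, and none reaches the last point. A point that passes on an excess ends with the value $M-o(1)$, so it lies outside $|\nu|h\le\pi/2$. Thus the correction in $|\nu|h<1$ is
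\[
g^n=\sum_j\delta^n_j(\one_j-\one_{j+1}),\qquad\delta^n_j\ge0,
\]
and $v^n_j=0$ whenever $\delta^n_j>0$. At such a point $u^n_j\le E$, so $|\nu|\le C\sqrt\varepsilon\,\varrho/h\le c_0L$ for small $\varepsilon$. By Lemma \ref{lem-green}(2), the right side of \eqref{key} is nonpositive, which is a contradiction.
\end{proof}

\subsection{The scaling limiter}
Now let $v_j$ be the cell averages in Example \ref{ex-fv}, and let $E$ be their maximum error. In each cell, $P_j$ is the quartic polynomial matching five consecutive averages. The limiter of \cite{ZS} replaces $P_j$ by $v_j+\theta_j(P_j-v_j)$. Here $\theta_j$ is the largest number in $[0,1]$ for which the values at the four Gauss--Lobatto points lie in $[m,M]$. The flux is the limited value at the right end of the cell.

We center the $j$-th cell at $x_j+s_*h$ with $s_*=1/(2\sqrt5)$, so that $x_j$ is one of its Gauss--Lobatto points.

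\begin{thm}\label{thm-scale}
For the scaling limiter with a sufficiently small rational $\lambda>0$ and $a=1$, we have $E\ge ch^2$.
\end{thm}

\begin{proof}
Suppose $E\le\varepsilon h^2$. Then $P_j-u=\cO(\varepsilon h^2+h^5)$ in each cell, and the upper bound is inactive in $|\nu|h\le\pi/2$. The other three Gauss--Lobatto points differ from $x_j$ by irrational multiples of $h$, so they stay at distance at least $ch$ from the zero of $u$. For small $\varepsilon$, the lower bound is thus active only at contact points $(n,j)=(qk,rk)$.

At such a point put $\delta_k=(-P_j(x_j))_+$. Then $1-\theta_j=\delta_k/(v_j+\delta_k)$. In units of $h^2/32$ and up to $\cO(\varepsilon+h)$, the cell average is $s_*^2+\frac1{12}$, and the value at the right end exceeds it by $s_*+\frac16$. So the limiter lowers the outgoing flux by $\mu_k\delta_k$, where $c\le\mu_k\le C$.

The map $(\mathcal Rv)_j=P_j(x_j)$ is a five-point convolution whose coefficients sum to one. We apply Theorem \ref{thm-key} to $z=\mathcal Rv$, keeping all the forcing generated by limiting up to step $n_T$. The $k$-th contact point contributes
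\[
\lambda\beta_l\mu_k\delta_k\,\mathcal R(\one_{rk}-\one_{rk+1})
\]
to $g^{qk+l}$, for $1\le l\le s$ and $qk+l\ge s$. Let $S=\sum_{s\le qk\le n_T}e^{-\sigma k}\delta_k\ge0$. By Lemma \ref{lem-green}(1) and (2), the right side of \eqref{key} is at most $-cL^{p-1}S$. The left side is at least $-S$. Since $L\to\infty$, this is a contradiction.
\end{proof}

\section{A balanced bound-preserving limiter}\label{sec-balanced}
From now on the grid has $N^d$ points on the periodic cube $[0,2\pi)^d$. The discrete $L^2$ norm is given by $\|v\|^2=N^{-d}\sum_jv_j^2$. Let $\Lambda$ be the Fourier multiplier with symbol
\[
\Lambda(k)=\frac2h\Big(\sum_{i=1}^d\sin^2\frac{k_ih}2\Big)^{1/2}\quad\text{for }k\notin N\mathbb Z^d,\qquad\Lambda(k)=1\quad\text{for }k\in N\mathbb Z^d .
\]
On functions of zero mean, $\Lambda^2=-\Delta_h$, where $\Delta_h$ is the $(2d+1)$-point Laplacian. The norm $\|v\|_{-1}=\|\Lambda^{-1}v\|$ satisfies
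\begin{equation}\label{inverse}
\|v\|_{-1}\le C\|v\|,\qquad\|v\|\le Ch^{-1}\|v\|_{-1},\qquad\|v\|_\infty\le Ch^{-1-d/2}\|v\|_{-1}.
\end{equation}
Let $\mathcal K_\mu$ be the set of grid functions with values in $[m,M]$ and mean $\mu$.

\begin{algorithm}[ht]
\caption{A balanced limiter for periodic data.}\label{alg}
\begin{algorithmic}
\REQUIRE A grid function $w$ with mean $\mu\in(m,M)$, and a parameter $\varpi\in\{1,2\}$.
\STATE $v\leftarrow w$
\WHILE{some value of $v$ is outside $[m,M]$}
\FOR{every grid point $j$}
\STATE $\delta\leftarrow\min\{\max\{v_j,m\},M\}-v_j$
\STATE $v_j\leftarrow v_j+\varpi\delta$
\STATE $v_i\leftarrow v_i-\varpi\delta/(2d)$ for each of the $2d$ nearest neighbors $i$ of $j$
\ENDFOR
\ENDWHILE
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg} only exchanges mass between nearest neighbors, and only where a value is out of range. For $d=1$ and $\varpi=1$, the repair of an undershoot is \eqref{repair} with $\theta=\frac12$. For one bound and $\varpi=1$, the algorithm is the toppling rule of the divisible sandpile \cite{LP}. The proof below identifies it with the relaxation method for linear inequalities, and the termination argument is that of Motzkin and Schoenberg \cite{MS}.

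\begin{thm}\label{thm-limiter}
The iterates of Algorithm \ref{alg} converge to a limit $\mathcal Pw\in\mathcal K_\mu$. For $\varpi=2$ the limit is reached in finitely many operations. For both values of $\varpi$,
\begin{equation}\label{fejer}
\|\mathcal Pw-z\|_{-1}\le\|w-z\|_{-1}\qquad\text{for all }z\in\mathcal K_\mu .
\end{equation}
\end{thm}

\begin{proof}
One operation replaces $v$ by $v'=v-\varpi\delta\frac{h^2}{2d}\Delta_h\one_j$, so it preserves the mean. For $z\in\mathcal K_\mu$,
\begin{equation}\label{step}
\|v'-z\|_{-1}^2-\|v-z\|_{-1}^2=\frac{h^2}{2dN^d}\,\varpi\delta\,\big(2(v_j-z_j)+\varpi\delta\big).
\end{equation}
This is nonpositive because $\delta(v_j-z_j)\le-\delta^2$. For the constant function $z=\mu$ we have the stronger inequality
\[
\delta(v_j-\mu)\le-\delta^2-|\delta|\min\{\mu-m,M-\mu\}.
\]
So the sum of $|\delta|$ over all operations is finite, and the iterates converge to some $v^*$. Every point is visited in every sweep, hence $v^*\in\mathcal K_\mu$. This proves \eqref{fejer}.

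Let $\varpi=2$. Once $v$ is close to $v^*$, an undershoot at $j$ requires $v^*_j=m$, and an overshoot requires $v_j^*=M$. In both cases $v_j-v^*_j=-\delta$, so \eqref{step} vanishes for $z=v^*$. The distance to $v^*$ is thus eventually constant, and therefore eventually zero.
\end{proof}

\begin{rmk}
The next section uses only \eqref{fejer} and $\mathcal Pw\in\mathcal K_\mu$. It therefore also covers the $\|\cdot\|_{-1}$ projection onto $\mathcal K_\mu$, which is the admissible correction with the smallest fluxes in the least squares sense. Related optimization-based limiters were proposed in \cite{BRP,RK}.
\end{rmk}

\section{Optimal error estimates for multi-dimensional nonlinear problems}\label{sec-error}

\subsection{The scheme and the main result}
Let $p\ge4$. Let $\kappa$ now be any smooth, real, odd, $2\pi$-periodic function with $\kappa(\xi)=\xi+\cO(\xi^{p+1})$, and let $D_i$ have the symbol $\ii\kappa(k_ih)/h$. This includes the central and compact finite differences of order at least $p$.

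Let $\Phi$ be one step of an explicit Runge--Kutta method of order at least $p$ for $v'=-\sum_iD_if_i(v)$. We assume that its stability polynomial satisfies $|R(\ii y)|\le1$ for $|y|\le y_0$, and that $\lambda=\Delta t/h$ is any fixed positive number with
\begin{equation}\label{cfl}
\lambda\max|\kappa|\sum_{i=1}^d\max_{[m,M]}|f_i'|\le y_0 .
\end{equation}
The classical fourth order method has $y_0=2\sqrt2$. Extrapolated Euler methods whose order is divisible by four give examples of arbitrarily high order. The limited and unlimited solutions are
\[
v^{n+1}=\mathcal P\Phi(v^n),\qquad\bar v^{n+1}=\Phi(\bar v^n),\qquad v^0_j=\bar v^0_j=u_0(x_j).
\]

\begin{thm}\label{thm-main}
Let $f_i\in C^\infty(\mathbb R)$ and $d\le2p-2$. Let $u$ be a nonconstant periodic $C^\infty$ solution of \eqref{pde} on $[0,T]$, for any $T>0$. Under the CFL condition \eqref{cfl}, $v^n$ takes values in $[m,M]$ and has the same mean as $v^0$. For $n\Delta t\le T$ and every $\varepsilon>0$,
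\begin{equation}\label{main}
\|v^n-u^n\|\le Ch^p,\qquad\|v^n-\bar v^n\|\le C_\varepsilon h^{p+\frac{p-2}{2p+2}-\varepsilon}.
\end{equation}
If $d=1$, then also $\|v^n-u^n\|_\infty\le C_\varepsilon h^{p-\frac3{2p+2}-\varepsilon}$.
\end{thm}

Comparing $v$ directly with $u$ would give $\cO(h^p)$ in $\|\cdot\|_{-1}$ and lose one order in $L^2$. An asymptotic expansion of the numerical solution is more accurate, but it violates the bounds, so \eqref{fejer} does not apply to it. The main step is to make the expansion admissible by a correction of size $o(h^{p+1})$ in $H^{-1}$. We write $\eta=h^{p+3}$.

\subsection{Stability and consistency}

\begin{lem}\label{lem-stab}
If $\|v-u^n\|_\infty\le h$ and $\|z-u^n\|_\infty\le h$, then
\[
\|\Phi(v)-\Phi(z)\|_{-1}\le(1+C\Delta t)\|v-z\|_{-1}.
\]
\end{lem}

\begin{proof}
The operators $hD_i$ are bounded in the maximum norm, and $D_if_i(u^n)=\cO(1)$. By induction, all stage values of $v$ and $z$ are within $Ch$ of $u^n$. If $e$ is the difference of two corresponding stage values, the difference of their fluxes is therefore $(a_i+r_i)e$, with $a_i=f_i'(u^n)$ and $\|r_i\|_\infty\le Ch$.

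The symbols of $\Lambda$ and $D_i$ are Lipschitz on $\mathbb Z^d$, uniformly in $h$. Expanding the smooth function $a_i$ in its Fourier series gives, in the operator norm of $L^2$,
\[
\|[a_i,\Lambda]\|+\|[a_i,D_i]\|\le C\sum_k|k|\,|\hat a_i(k)|\le C .
\]
Moreover $\|\Lambda^{-1}D_i\|\le C$ and $\|r_i\Lambda\|\le C$. Hence
\[
\Lambda^{-1}D_i(a_i+r_i)\Lambda=D_ia_i+\Lambda^{-1}D_i\big([a_i,\Lambda]+r_i\Lambda\big)=\tfrac12(D_ia_i+a_iD_i)+\cO(1).
\]
The operator $\mathcal B=-\frac{\Delta t}2\sum_i(D_ia_i+a_iD_i)$ is skew-symmetric, and $\|\mathcal B\|\le y_0$ by \eqref{cfl}. So $\|R(\mathcal B)\|\le1$. The stage equations for $\Lambda^{-1}e$ are those of the Runge--Kutta method for the operator $\mathcal B/\Delta t$, up to operators of norm $\cO(\Delta t)$. Thus
\[
\Lambda^{-1}\big(\Phi(v)-\Phi(z)\big)=\big(R(\mathcal B)+\cO(\Delta t)\big)\Lambda^{-1}(v-z).\qedhere
\]
\end{proof}

Each $hD_i$ is a rapidly convergent combination of grid shifts. So $\Phi$ also acts on functions of a continuous variable, and it commutes with restriction to the grid. Define
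\[
\mathcal Ae=-\nabla\cdot(f'(u)e),\qquad\mathcal L=\partial_t-\mathcal A,\qquad X(x,t)=x+tf'(u_0(x)).
\]
The map $X$ is the flow of the smooth field $f'(u)$, so $X(\cdot,t)$ is a diffeomorphism. Its Jacobian $J$ satisfies $c\le J\le C$, and
\begin{equation}\label{char}
u(X,t)=u_0(x),\qquad\frac d{dt}\big(J\,e(X,t)\big)=J\,(\mathcal Le)(X,t).
\end{equation}
The next lemma is an expansion in the manner of Strang \cite{St}, with a pointwise bound on the coefficients.

\begin{lem}\label{lem-exp}
There are smooth functions $e_0,e_1$, with zero mean and zero initial values, such that $U=u+h^pe_0+h^{p+1}e_1$ satisfies $\|U(t+\Delta t)-\Phi(U(t))\|_\infty\le C\eta$, and
\begin{equation}\label{jet}
|e_l(X(x,t),t)|\le C\sum_{1\le|\alpha|\le p+1+l}|\partial^\alpha u_0(x)|,\qquad l=0,1 .
\end{equation}
Moreover, if $\chi$ is smooth and $\mathcal L\chi=0$, then for every $k_*>p$,
\begin{equation}\label{lin}
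\chi(t+\Delta t)-\Phi'(u(t))\chi(t)=\sum_{k=p+1}^{k_*}h^k\mathcal D_k\chi(t)+\cO\Big(h^{k_*+1}\sup_t\|\chi(t)\|_{C^{k_*+1}}\Big),
\end{equation}
where $\mathcal D_k$ is a linear differential operator in $x$ of order at most $k$, with smooth coefficients independent of $h$.
\end{lem}

\begin{proof}
An expression of \emph{weight} $k\ge1$ is a finite sum of terms $\varphi(u)\partial^{\alpha_1}u\cdots\partial^{\alpha_l}u$, with $\varphi$ smooth, $|\alpha_i|\ge1$ and $\sum|\alpha_i|=k$. In the Taylor expansions of $u(t+\Delta t)$ and $\Phi(u(t))$, the coefficient of $h^k$ has weight $k$. The two expansions agree through $h^p$, identically in $u$, because the scheme has order $p$. Thus
\[
u(t+\Delta t)-\Phi(u(t))\sim\sum_{k>p}h^k\mathcal T_k[u],
\]
with $\mathcal T_k$ of weight $k$. It has zero mean, since both evolutions conserve the integral. The coefficients in the Taylor expansion of the left side of \eqref{lin} are the linearizations $\mathcal D_k$ of $\mathcal T_k$ at $u$, which proves \eqref{lin}.

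Linearizing the terms of order at most two gives $\Phi'(u)e=e+\Delta t\mathcal Ae+\frac12\Delta t^2(\mathcal A_t+\mathcal A^2)e+\cO(h^3)$ for any smooth $e$. Hence
\[
e(t+\Delta t)-\Phi'(u)e=\Delta t\,\mathcal Le+\tfrac12\Delta t^2(\partial_t+\mathcal A)\mathcal Le+\cO(h^3).
\]
Define $e_0$ and $e_1$, with zero initial values, by
\[
\lambda\mathcal Le_0=-\mathcal T_{p+1}[u],\qquad\lambda\mathcal Le_1=-\mathcal T_{p+2}[u]+\tfrac\lambda2(\partial_t+\mathcal A)\mathcal T_{p+1}[u].
\]
Then the terms of order $h^{p+1}$ and $h^{p+2}$ in the residual of $U$ cancel. The second derivative of $\Phi$ is bounded in the maximum norm, uniformly in $h$, so the nonlinear remainder is $\cO(h^{2p})=\cO(\eta)$.

The two right sides have zero mean and weights $p+1$ and $p+2$. By \eqref{char} and the chain rule, an expression of weight $k$ at $(X(x,t),t)$ is bounded by $C\sum_{1\le|\alpha|\le k}|\partial^\alpha u_0(x)|$. Integration along the characteristic gives \eqref{jet}.
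\end{proof}

\subsection{An admissible comparison function}
Divide the domain into equal cubes $Q$ of side $\ell$, where $\ell$ is comparable to $h^{p/(p+1)}|\ln h|$. Then
\begin{equation}\label{ell}
h^p\ell^{-p-1}\to0,\qquad h/\ell\le h^{1/(p+1)}.
\end{equation}
Let $g=u_0-m+\eta$ and $S_Q=\max_Qg\ge\eta$. We call $Q$ \emph{bad} if $\min_Qg<S_Q/2$.

\begin{lem}\label{lem-cubes}
\begin{itemize}
\item[(1)] On $Q$ we have $\ell^{|\alpha|}|\partial^\alpha g|\le CS_Q$ for $|\alpha|\le p+2$.
\item[(2)] Each $Q$ contains a ball $B_Q$ of radius $c\ell$ on which $g\ge S_Q/2$.
\item[(3)] For every $\varepsilon>0$, there are at most $C_\varepsilon h^{-\varepsilon}\ell^{1-d}$ bad cubes.
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ be the Taylor polynomial of $g$ at the center of $Q$. We fix its degree so large that $\ell^{|\alpha|}|\partial^\alpha(g-P)|=o(\eta)$ on $Q$ for $|\alpha|\le p+2$. Then $|P|\le2S_Q$ on $Q$. Equivalence of norms on polynomials of fixed degree gives (1). The gradient bound in (1), used near a maximum point of $g$ in $Q$, gives (2).

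If $Q$ is bad, the oscillation of $P$ on $Q$ is at least $S_Q/4$. Equivalence of norms gives $\int_Q|\nabla P|\ge c\ell^{d-1}S_Q$, and hence $\int_Q|\nabla g|/g\ge c\ell^{d-1}$. So (3) follows from
\[
\int\frac{|\nabla g|}g\,dx\le C_\varepsilon h^{-\varepsilon}.
\]
This is a variant of a lemma of Colombini, Jannelli and Spagnolo \cite{CJS}, and we prove it directly. Fix $k$. Cut a line parallel to a coordinate axis into $C_k\eta^{-1/k}$ intervals, on each of which the Taylor polynomial $P$ of degree $k$ satisfies $|g-P|+|g'-P'|\le\eta/2$. There $\eta/2\le P\le C$ and
\[
\frac{|g'|}g\le\frac32\,\frac{|P'|}P+\frac12 .
\]
Since $P$ has at most $k$ monotone pieces, the integral over one interval is at most $C_k|\ln\eta|$. Summing over the intervals and integrating over the lines gives the bound $C_k\eta^{-1/k}|\ln\eta|$. It remains to take $k$ large.
\end{proof}

\begin{lem}\label{lem-corr}
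There is a smooth solution $\chi$ of $\mathcal L\chi=0$ with zero mean such that
\[
m-\eta\le U+\chi\le M+\eta\qquad\text{for }0\le t\le T .
\]
For some $b_*\le Ch^p$ and every $\varepsilon>0$, it satisfies
\begin{equation}\label{chi}
\|\chi(t)\|_{C^k}\le C_kb_*\ell^{-k}\quad(k\ge0),\qquad\|\chi(t)\|_{H^k}\le C_{k,\varepsilon}b_*h^{-\varepsilon}\ell^{\frac12-k}\quad(k\ge-1).
\end{equation}
\end{lem}

\begin{proof}
Put
\[
b_Q=(\max J)\max_{x\in Q,\ t\le T}|(U-u)(X(x,t),t)| .
\]
By \eqref{jet}, Lemma \ref{lem-cubes}(1) and $h\le\ell$,
\begin{equation}\label{bQ}
b_Q\le Ch^p\min\{1,\ell^{-p-1}S_Q\}.
\end{equation}
In particular $b_Q=o(S_Q)$ uniformly in $Q$, by \eqref{ell}.

Choose a smooth $\beta_Q\ge0$ that equals one on $Q$ and is supported in the concentric cube of side $3\ell$. Choose a smooth $\tilde\beta_Q\ge0$ supported in $B_Q$ with the same integral. Their derivatives of order $k$ can be taken to be $\cO(\ell^{-k})$. Define
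\[
\chi^-=\sum_{Q\text{ bad}}b_Q(\beta_Q-\tilde\beta_Q).
\]
Define $\chi^+$ in the same way from $M-u_0+\eta$ in place of $g$. Let $b_*$ be the largest $b_Q$ occurring in these sums, or zero if both are empty. Finally, set
\[
\chi(X(x,t),t)=\frac{\chi^-(x)-\chi^+(x)}{J(x,t)}.
\]
Then $\chi$ has zero mean, and $\mathcal L\chi=0$ by \eqref{char}.

We prove the lower bound, the upper bound being symmetric. Since $U+\chi-u=\cO(h^p)$, it suffices to consider $x\in Q$ with $u_0(x)\le(m+M)/2$. On a cube that is bad for the upper bound, $M-u_0+\eta$ is at most twice its oscillation, hence $\cO(\ell)$. So $\chi^+(x)=0$, and at $(X(x,t),t)$,
\[
U+\chi-m+\eta\ge g(x)+\frac{\chi^-(x)}{J}-\frac{b_Q}{\max J}.
\]
There are two cases.
\begin{itemize}
\item If $Q$ is not bad, or if $x\in B_Q$, then $g(x)\ge S_Q/2$ and $\chi^-(x)\ge-Cb_Q$. The right side is nonnegative because $b_Q=o(S_Q)$.
\item If $Q$ is bad and $x\notin B_Q$, then $\chi^-(x)\ge b_Q$, and the right side is again nonnegative.
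\end{itemize}

The supports of the bumps have bounded overlap. By Lemma \ref{lem-cubes}(3), their total measure is at most $C_\varepsilon h^{-\varepsilon}\ell$. This gives \eqref{chi} for $k\ge0$. Each $\beta_Q-\tilde\beta_Q$ has zero integral. The Poincar\'e inequality on the cubes of side $3\ell$ and the Cauchy--Schwarz inequality therefore give, for every test function $\varphi$,
\[
\Big|\int\chi(t)\varphi\Big|=\Big|\int(\chi^--\chi^+)\,\varphi\circ X\Big|\le C_\varepsilon\,\ell\,b_*(h^{-\varepsilon}\ell)^{1/2}\|\nabla\varphi\|_{L^2}.
\]
This is the case $k=-1$.
\end{proof}

\subsection{The error estimate}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The mean $\mu$ of $v^0$ tends to the mean of $u_0$, which lies in $(m,M)$. Since $\Phi$ conserves the mean, Theorem \ref{thm-limiter} gives $v^n\in\mathcal K_\mu$ for all $n$.

We first relate continuous and discrete norms. Suppose $\|F\|_{C^k}\le C_k\ell^{-k}$ for all $k$. By \eqref{ell}, the absolute values of the Fourier coefficients of $F$ with frequency at least $N/2$ sum to $\cO(\eta)$. So the grid mean of $F$ differs from its exact mean by $\cO(\eta)$, and
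\begin{equation}\label{alias}
\|F\|_{-1}\le C\|F\|_{H^{-1}}+C\eta .
\end{equation}

Let $z=U+\chi$, fix a small $\varepsilon>0$, and put
\begin{equation}\label{E}
\mathcal E=h^{p+2}+b_*h^{-\varepsilon}\ell^{3/2}\le C_\varepsilon h^{p+\frac{3p}{2p+2}-2\varepsilon}=o(h^{p+1}).
\end{equation}
By \eqref{chi} and \eqref{alias}, $\|\chi^n\|_{-1}\le C\mathcal E$. In particular $\|v^0-z^0\|_{-1}\le C\mathcal E$.

Next we estimate the residual of $z$. In the maximum norm, $\Phi(z)=\Phi(U)+\Phi'(u)\chi+\cO(h^{2p})$. By \eqref{ell} and \eqref{chi}, the remainder in \eqref{lin} is $\cO(\eta)$ if $k_*$ is large. Since $\|\mathcal D_k\chi\|_{H^{-1}}\le C\|\chi\|_{H^{k-1}}$, Lemma \ref{lem-exp}, \eqref{chi} and \eqref{alias} give
\begin{equation}\label{residual}
\|z^{n+1}-\Phi(z^n)\|_{-1}\le C\eta+C\sum_{k=p+1}^{k_*}\Big(\frac h\ell\Big)^kb_*h^{-\varepsilon}\ell^{3/2}\le Ch\,\mathcal E .
\end{equation}
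The last step uses $(h/\ell)^{p+1}\le h$.

The grid function $z^{n+1}$ has mean $\mu+\cO(\eta)$ and values in $[m-\eta,M+\eta]$. Add a constant to make its mean $\mu$, and then contract it toward $\mu$ by a factor $1-C\eta$. The result lies in $\mathcal K_\mu$ and is within $C\eta$ of $z^{n+1}$. So \eqref{fejer} gives
\[
\|v^{n+1}-z^{n+1}\|_{-1}\le\|\Phi(v^n)-z^{n+1}\|_{-1}+C\eta .
\]
As long as $\|v^n-u^n\|_\infty\le h$, Lemma \ref{lem-stab} and \eqref{residual} imply
\[
\|v^{n+1}-z^{n+1}\|_{-1}\le(1+C\Delta t)\|v^n-z^n\|_{-1}+Ch\,\mathcal E ,
\]
and hence $\|v^{n+1}-z^{n+1}\|_{-1}\le C\mathcal E$, with $C$ independent of $n$. By \eqref{inverse}, \eqref{E} and $d\le2p-2$, we then have
\[
\|v^{n+1}-u^{n+1}\|_\infty\le Ch^{-1-d/2}\mathcal E+Ch^p\le h .
\]
This closes the induction. For $d=1$, the first inequality is also the claimed estimate in the maximum norm. Similarly, $\|v^n-u^n\|\le Ch^{-1}\mathcal E+Ch^p\le Ch^p$.

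The same induction without $\mathcal P$ and $\chi$ gives $\|\bar v^n-U^n\|_{-1}\le Ch^{p+2}$. Therefore $\|v^n-\bar v^n\|\le Ch^{-1}\mathcal E$, which is the second estimate in \eqref{main}.
\end{proof}

\begin{rmk}
On the data of Theorem \ref{thm-three}(2), with $M=1$, the balanced limiter has order $p$ in the maximum norm as well. Indeed $|\phi_a'(x)|\le C\phi_a(x)/|x|$, so all bad cubes lie within $C\ell$ of the origin. On them $\phi_a^{(p+1)}=\cO(a+\ell)=\cO(\ell)$, and $e_0$ is a constant multiple of $t\,\phi_a^{(p+1)}(x-t)$. Hence $b_*\le Ch^p\ell$ and $h^{-3/2}\mathcal E=o(h^p)$, uniformly in $a$. So for the scheme of Example \ref{ex-rk} on these data, replacing \eqref{lxz} by $\theta=\frac12$ restores fourth order convergence.
\end{rmk}

\section{Concluding remarks}\label{sec-remark}
We have shown that the accuracy of one application of a conservative limiter does not imply the accuracy of the limited scheme. The three-point, flux, sweeping and scaling limiters can all excite an instability at a smooth extremum. A limiter with equal weights does not increase the $H^{-1}$ distance to admissible states of the same mass, and it preserves the optimal order in $L^2$ together with the leading term of the error.

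The counterexamples use linear schemes with a dispersive leading error, and an extremum that returns periodically to the points where the bound is enforced. The lower bounds are asymptotic and are not claimed to be sharp. The instability may become visible only on very fine meshes, so they do not conflict with published convergence tables.

Several questions remain open. We have no mesh-independent bound on the number of sweeps in Algorithm \ref{alg}, and we do not know whether its error is $\cO(h^p)$ in the maximum norm for all smooth solutions. Diffusion, non-periodic boundary conditions and systems are not covered by Theorem \ref{thm-main}.

\end{document}
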